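\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Ultra log-concavity from one Poisson equation]{Ultra log-concavity of matroid intersection\\ from one Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schweitzer proved that the numbers of common independent sets of two matroids form an ultra log-concave sequence, and more generally that the same holds for the weights given by a sum of two $M^\natural$-concave functions. His proof rests on the theory of Lorentzian and dually Lorentzian polynomials. We give a short proof directly from the exchange axiom. We solve one linear system on a connected graph, and sum an inequality of the form $t^2\ge0$ over squares of the Boolean lattice. The proof uses no generating polynomials, no eigenvalues and no induction. It includes the strong Mason conjecture as a special case.
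\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set with $n$ elements. We write $S+i$ for $S\cup\{i\}$, $S-i$ for $S\setminus\{i\}$, and $\sd$ for symmetric difference. Given $X,Y\subseteq E$ and $i\in X\setminus Y$, an \emph{exchange} for $(X,Y,i)$ is a set $D$ equal to $\{i\}$, or to $\{i,j\}$ with $j\in Y\setminus X$. A function $\nu\colon2^E\to\R\cup\{-\infty\}$ is \emph{$M^\natural$-concave} if every such triple has an exchange $D$ with $\nu(X)+\nu(Y)\le\nu(X\sd D)+\nu(Y\sd D)$.

\begin{theorem}[Schweitzer {\cite[Theorem 1]{S}}]\label{main}
Let $\nu_1,\nu_2$ be $M^\natural$-concave, let $0<q\le1$, and put
$I_k=\sum_{|S|=k}q^{-\nu_1(S)-\nu_2(S)}$, where $q^{\infty}=0$. Then for $0<k<n$,
\begin{equation}\label{ulc}
I_{k-1}I_{k+1}\le\frac{k}{k+1}\cdot\frac{n-k}{n-k+1}\,I_k^2 .
\end{equation}
Equivalently, the numbers $c_k=I_k/\binom nk$ satisfy $c_{k-1}c_{k+1}\le c_k^2$.
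\end{theorem}

If each $\nu_r$ is $0$ on the independent sets of a matroid and $-\infty$ elsewhere, then $I_k$ counts the common independent sets of size $k$.

\subsection*{Previous results}
For one matroid, \eqref{ulc} is the strongest of Mason's conjectures \cite{Ma}. It was proved by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} and by Br\"and\'en and Huh \cite{BH}; see also Chan and Pak \cite{CP}. These proofs carry a condition on the signature of a matrix through an induction. Ardila-Mantilla, Cristancho, Denham, Eur, Huh and Wang \cite[Theorem 1.4]{A} proved \eqref{ulc} for one $M^\natural$-concave function.

For two functions, the only earlier proof I know is Schweitzer's. It is a short deduction from three substantial inputs:
\begin{enumerate}
\item[(a)] the theorem that $\sum_Sq^{-\nu(S)}x^Sy^{n-|S|}$ is Lorentzian \cite[Theorem 1.5]{A}, which rests on a matrix inequality for ultrametric trees and on the characterization of Lorentzian polynomials in \cite[Theorem 2.25]{BH};
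\item[(b)] the theorem of Ross, S\"u\ss{} and Wannerer \cite{RSW} on differential operators that preserve Lorentzian polynomials;
\item[(c)] the closure of Lorentzian polynomials under products and specialization \cite{BH}.
\end{enumerate}

\subsection*{What is new}
The contribution is the argument of Section~\ref{proof}. It passes from a local Cauchy--Schwarz inequality to \eqref{ulc} in one summation, for both functions at once, using only sets of sizes $k-1$, $k$ and $k+1$. None of (a), (b), (c) is used or reproved. Sections~\ref{prep} and~\ref{proof} are the whole proof of Theorem~\ref{main}, and they assume only elementary linear algebra. The proof also explains the constant in \eqref{ulc}: each of the two functions contributes one Cauchy--Schwarz factor.

Section~\ref{multi} is not needed for Theorem~\ref{main}. It shows that the same computation gives the multivariate statement \cite[Theorem 5]{S}, from which Schweitzer derives all his inequalities.

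\subsection*{Sources of the ideas}
The two lemmas of Section~\ref{prep} are known, and we prove them in full. Lemma~\ref{pos} is an instance of convolution in discrete convex analysis \cite[Chapter 6]{Mu}. Lemma~\ref{loc} is the ultrametric inequality of \cite[Theorem 1.8]{A}. In place of the induction on trees given there, we use the classical decomposition of an ultrametric into partitions, and apply the argument of \cite[Lemma 4.2]{ALOV} to each partition.

Summing squared second differences is the discrete Bochner method \cite{BCDP}. Chen and Liu \cite{CL} recently used that method, with the same edge weights as ours, to prove a Poincar\'e inequality for the pointwise product of two measures on the cube. Their work suggested using it here. Applying a Bochner formula to the solution of a Poisson equation is familiar from $L^2$ proofs of Pr\'ekopa's theorem; see \cite{CK}.

\section{Two consequences of the exchange axiom}\label{prep}

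Call $a\colon2^E\to[0,\infty)$ an \emph{exchange weight} if every triple $(X,Y,i)$ with $i\in X\setminus Y$ has an exchange $D$ with
\begin{equation}\label{ex}
a(X)\,a(Y)\le a(X\sd D)\,a(Y\sd D).
\end{equation}
Since $q\le1$, the functions $a=q^{-\nu_1}$ and $b=q^{-\nu_2}$ are exchange weights, and $I_k=\sum_{|S|=k}a(S)b(S)$. The first lemma removes zeros.

\begin{lemma}\label{pos}
Every exchange weight $a$ is a limit of strictly positive exchange weights.
\end{lemma}

\begin{proof}
If $a=0$, use small constants. Otherwise, for $0<\varepsilon<1$, let
\[
a_\varepsilon(X)=\max_{P\subseteq E}\ a(P)\,\varepsilon^{|X\sd P|}.
\]
Then $a_\varepsilon>0$, and $a_\varepsilon\to a$ as $\varepsilon\to0$. To check \eqref{ex} for $a_\varepsilon$ at $(X,Y,i)$, let $P$ and $Q$ attain the maxima for $X$ and $Y$, and consider the distances $|X\sd P|$ and $|Y\sd Q|$.

Suppose $i\notin P\setminus Q$. Moving $i$ from $X$ to $Y$ lowers one distance by $1$ and raises the other by at most $1$. So the exchange $\{i\}$ works.

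Suppose $i\in P\setminus Q$, and take the exchange $D$ that \eqref{ex} gives for $a$ at $(P,Q,i)$. If $D$ is also an exchange for $(X,Y,i)$, then it works, because applying it to all four sets preserves both distances. If not, then $D=\{i,j\}$ with $j\in Q\setminus P$ and $j\notin Y\setminus X$. Move $i$ from $X$ to $Y$ and from $P$ to $Q$, which preserves both distances. Then move $j$ from $Q$ to $P$, which lowers one distance by $1$ and raises the other by at most $1$. So $\{i\}$ works.
\end{proof}

Sums over $i\ne j$ are always over ordered pairs.

\begin{lemma}\label{loc}
Let $a,b$ be positive exchange weights, let $T\subsetneq E$ and $\emptyset\ne W\subseteq E$, and let the $x_i$ be real numbers. With indices in $E\setminus T$ in the first line and in $W$ in the second,
\begin{align}
a(T)\sum_{i\ne j}a(T+i+j)\,x_ix_j&\le\Big(1-\frac1{n-|T|}\Big)\Big(\sum_i a(T+i)\,x_i\Big)^2,\label{up}\\
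b(W)\sum_{i\ne j}b(W-i-j)\,x_ix_j&\le\Big(1-\frac1{|W|}\Big)\Big(\sum_i b(W-i)\,x_i\Big)^2.\label{down}
\end{align}
\end{lemma}

\begin{proof}
Put $m=n-|T|$, $w_i=a(T+i)x_i$, $d_{ii}=0$, and
\[
d_{ij}=\frac{a(T)\,a(T+i+j)}{a(T+i)\,a(T+j)}\qquad(i\ne j).
\]
Axiom \eqref{ex} at $(T+i+j,\,T,\,i)$ says that $d_{ij}\le1$. At $(T+i+j,\,T+l,\,i)$, with $i,j,l$ distinct, it says that $d_{ij}\le\max(d_{il},d_{jl})$. So for each $\tau\in[0,1]$, the relation $d_{ij}\le\tau$ is an equivalence relation on $E\setminus T$. It has at most $m$ classes $C$, and Cauchy--Schwarz gives
\[
\sum_{i,j:\ d_{ij}>\tau}w_iw_j=\Big(\sum_iw_i\Big)^2-\sum_C\Big(\sum_{i\in C}w_i\Big)^2\le\Big(1-\frac1m\Big)\Big(\sum_iw_i\Big)^2 .
\]
Integrate over $\tau\in[0,1]$. The left side becomes $\sum_{i,j}d_{ij}w_iw_j$, which is the left side of \eqref{up}.

The function $X\mapsto b(E\setminus X)$ is an exchange weight, because $(X,Y,i)$ and $(E\setminus Y,E\setminus X,i)$ have the same exchanges. Applying \eqref{up} to it with $T=E\setminus W$ gives \eqref{down}.
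\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Lemma~\ref{pos} and continuity we may assume $a,b>0$. Fix $0<k<n$ and put $\lambda=kI_k/I_{k-1}$.

\subsection*{Step 1: a potential}
We claim that there is a real function $\varphi$ on the sets of sizes $k-1$, $k$ and $k+1$ such that
\begin{align}
\sum_{i\notin T}a(T+i)\big(\varphi(T+i)-\varphi(T)\big)&=\lambda\,a(T)&&\text{for }|T|=k-1,\label{A}\\
\sum_{i\in S}b(S-i)\big(\varphi(S)-\varphi(S-i)\big)&=|S|\,b(S)&&\text{for }|S|\in\{k,k+1\}.\label{B}
\end{align}
Join each $(k-1)$-set $T$ to each $k$-set $S\supset T$ by an edge of weight $\omega_{TS}=\omega_{ST}=b(T)a(S)>0$. This graph is connected. Its Laplacian
\[
L\varphi(U)=\sum_{V\sim U}\omega_{UV}\big(\varphi(U)-\varphi(V)\big)
\]
is symmetric, and its kernel consists of the constants (consider a vertex where $\varphi$ is largest). Hence the Poisson equation $L\varphi=h$ is solvable whenever $h$ has sum zero. Take $h=-\lambda ab$ on the $(k-1)$-sets and $h=kab$ on the $k$-sets; the sum is $kI_k-\lambda I_{k-1}=0$. Dividing the equation at $T$ by $-b(T)$ gives \eqref{A}. Dividing the equation at $S$ by $a(S)$ gives \eqref{B} for $|S|=k$. For $|S|=k+1$, take \eqref{B} as the definition of $\varphi(S)$.

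\subsection*{Step 2: a sum over squares}
A \emph{square} is a triple $(T,i,j)$ with $|T|=k-1$ and distinct $i,j\notin T$. Write $W=T+i+j$, and name the increments of $\varphi$ along the two paths from $T$ to $W$:
\begin{align*}
u&=\varphi(T+i)-\varphi(T),& v&=\varphi(W)-\varphi(T+i),\\
u'&=\varphi(T+j)-\varphi(T),& v'&=\varphi(W)-\varphi(T+j).
\end{align*}
Since $u+v=u'+v'$, the numbers $u-v'$ and $u'-v$ are equal. Their product is therefore nonnegative, that is,
\begin{equation}\label{sq}
uv+u'v'\le uu'+vv'.
\end{equation}
Let $\av{\,\cdot\,}$ denote the sum over all squares with weight $b(T)a(W)$.

Group the squares by $T$. Then \eqref{up} with $x_i=\varphi(T+i)-\varphi(T)$, together with \eqref{A}, gives
\[
\av{uu'}\le\sum_{|T|=k-1}\frac{b(T)}{a(T)}\cdot\frac{n-k}{n-k+1}\big(\lambda a(T)\big)^2=\frac{n-k}{n-k+1}\,\lambda^2I_{k-1}.
\]
Group them by $W$. Then \eqref{down} with $x_i=\varphi(W)-\varphi(W-i)$, together with \eqref{B}, gives
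\[
\av{vv'}\le\sum_{|W|=k+1}\frac{a(W)}{b(W)}\cdot\frac k{k+1}\big((k+1)b(W)\big)^2=k(k+1)I_{k+1}.
\]
Finally, squares correspond bijectively to chains $T\subset S\subset W$ of sizes $k-1,k,k+1$, by $S=T+i$. Using the symmetry $i\leftrightarrow j$, and then \eqref{B} twice, we get
\begin{align*}
\av{u'v'}=\av{uv}&=\sum_Wa(W)\sum_{S\subset W}\big(\varphi(W)-\varphi(S)\big)\sum_{T\subset S}b(T)\big(\varphi(S)-\varphi(T)\big)\\
&=k\sum_Wa(W)\sum_{S\subset W}b(S)\big(\varphi(W)-\varphi(S)\big)=k(k+1)I_{k+1}.
\end{align*}
So summing \eqref{sq} yields
\[
k(k+1)I_{k+1}\le\frac{n-k}{n-k+1}\,\lambda^2I_{k-1}=\frac{n-k}{n-k+1}\cdot\frac{k^2I_k^2}{I_{k-1}},
\]
which is \eqref{ulc}. \qed

\medskip
The definition of ultra log-concavity in \cite{S} also forbids internal zeros, and this follows too. For positive weights, concavity of $k\mapsto\log c_k$ gives $c_k^{\,s-r}\ge c_r^{\,s-k}c_s^{\,k-r}$ whenever $r<k<s$. This inequality survives the limit in Lemma~\ref{pos}, so $c_r,c_s>0$ implies $c_k>0$.

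\section{The multivariate statement}\label{multi}

Adding a source term to the Poisson equation gives the following. Here $x^S=\prod_{i\in S}x_i$.

\begin{theorem}[Schweitzer {\cite[Theorem 5]{S}}]\label{lor}
For exchange weights $a,b$, the polynomial
\[
R=\sum_{T\subseteq S\subseteq E}a(S)\,b(T)\,x^{S\setminus T}y^{|T|}z^{n-|S|}
\]
is Lorentzian.
\end{theorem}

We use \cite{BH} only to say what must be checked. Lorentzian polynomials of a given degree form a closed set, and in degree at most $1$ they are the forms with nonnegative coefficients. By \cite[Theorem 2.25]{BH}, a form of degree $n\ge2$ with nonnegative coefficients is Lorentzian if and only if both of the following hold.
\begin{enumerate}
\item[(i)] If $\alpha,\beta$ are in its support and $\alpha_i>\beta_i$, then there is $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ are in its support.
\item[(ii)] Every partial derivative of order $n-2$ is a quadratic form with at most one positive eigenvalue.
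\end{enumerate}

\begin{proof}[Proof of Theorem \ref{lor}]
We may assume $n\ge2$ and, by Lemma~\ref{pos}, $a,b>0$. Then $R$ contains exactly the monomials of degree $n$ that are squarefree in $x$. So (i) holds with any $j$ such that $\alpha_j<\beta_j$.

We have $\partial_{x_i}^2R=0$. Also, $\partial_{x_i}R$ is the polynomial $R$ of the exchange weights $S\mapsto a(S+i)$ and $S\mapsto b(S)$ on $E-i$. So for (ii) it suffices to treat $H=\partial_y^{k-1}\partial_z^{n-k-1}R$ with $0<k<n$. Put $m=n-k+1$, and define the linear forms
\[
\ell_r=\sum_{|T|=r}\ \sum_{i\notin T}b(T)\,a(T+i)\,x_i,\qquad\lambda=\frac{kI_k\,y+\ell_{k-1}}{I_{k-1}}.
\]
Only terms with $k-1\le|T|\le|S|\le k+1$ contribute to $H$. Collecting them gives
\[
\frac{2H}{(k-1)!\,(m-2)!}=(m-1)I_{k-1}\,(mz^2+2\lambda z)+G,
\]
where $G=\av{x_ix_j}+2ky\,\ell_k+k(k+1)I_{k+1}\,y^2$.

Fix real values of $x$ and $y$. Repeat Step 1 with
\[
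h(T)=b(T)\sum_{i\notin T}a(T+i)x_i-\lambda a(T)b(T),\qquad h(S)=ky\,a(S)b(S),
\]
whose sum is zero by the choice of $\lambda$. We obtain $\varphi$ such that
\begin{align*}
\sum_{i\notin T}a(T+i)\big(\varphi(T+i)-\varphi(T)+x_i\big)&=\lambda\,a(T)&&\text{for }|T|=k-1,\\
\sum_{i\in S}b(S-i)\big(\varphi(S)-\varphi(S-i)\big)&=y\,|S|\,b(S)&&\text{for }|S|\in\{k,k+1\}.
\end{align*}
Adding $x_ix_j+ux_j+u'x_i$ to both sides of \eqref{sq} gives
\[
x_ix_j+ux_j+u'x_i+uv+u'v'\le(u+x_i)(u'+x_j)+vv'.
\]
The three groupings of Step 2 now give
\begin{gather*}
\av{(u+x_i)(u'+x_j)}\le\tfrac{m-1}m\lambda^2I_{k-1},\qquad\av{vv'}\le k(k+1)I_{k+1}\,y^2,\\
\av{uv}=\av{u'v'}=k(k+1)I_{k+1}\,y^2,\qquad\av{ux_j}=\av{u'x_i}=ky\,\ell_k .
\end{gather*}
Hence $G\le\frac{m-1}m\lambda^2I_{k-1}$, and therefore
\[
\frac{2H}{(k-1)!\,(m-2)!}\le\frac{m-1}{m}\,I_{k-1}\,(mz+\lambda)^2 .
\]
Thus $H\le0$ on the hyperplane $mz+\lambda=0$, so it has at most one positive eigenvalue.
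\end{proof}

\end{document}
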